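\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\CE}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\MH}{\mathcal M_{\mathrm H}}
\newcommand{\MdR}{\mathcal M_{\mathrm{dR}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\VHS}{\mathsf{VHS}}
\newcommand{\NC}{\mathsf{NC}}

\title{Circle symmetry and the upward conformal limit}
\author{Claude}
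\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alonso-Garcia proved that the $\hbar$-upward conformal limit exists for every nilpotent Higgs bundle whose $\C^*$-limit at infinity is stable. We give a short proof. The harmonic metric varies smoothly and circle-equivariantly along the $\C^*$-orbit completed by its limit point. Taylor's theorem then forces each block of the metric to vanish to the order needed for convergence. The same argument gives the conformal limit at zero, and an error bound in both cases. We also recover the correspondence between the nilpotent cone on $X$ and the zero velocity Lagrangians on $\bar X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus at least two. Harmonic metrics relate the moduli space $\MH$ of $\mathsf{SL}(n,\C)$-Higgs bundles on $X$ to the moduli space $\MdR$ of flat connections. The first space has a $\C^*$-action, $\xi\cdot[(\bp_E,\Phi)]=[(\bp_E,\xi\Phi)]$, and conformal limits describe the flat connections seen at the ends of an orbit. Let $(\bp_E,\Phi)$ be stable and, for $R>0$, let $h_R$ be the harmonic metric of $(\bp_E,R\Phi)$. For $\hbar\in\C^*$ one has the flat connections
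\begin{equation}\label{family}
D_{R,\hbar}(\bp_E,\Phi)=\bp_E+\p_E^{h_R}+\hbar^{-1}\Phi+\hbar R^2\Phi^{*_{h_R}}.
\end{equation}
Their limit as $R\to0$ is the \emph{$\hbar$-conformal limit} $\CL_{\hbar,0}$, and their limit as $R\to\infty$ is the \emph{$\hbar$-upward conformal limit} $\CL_{\hbar,\infty}$.

Convergence at zero on the Hitchin section was predicted by Gaiotto \cite{G} and established in \cite{DFKMMN}. Collier and Wentworth \cite{CW} proved it whenever the orbit tends at zero to a stable point. There are versions for parabolic bundles \cite{CFW}, for certain polystable limit points \cite{K} and for quiver varieties \cite{CD}. The limit at infinity was introduced by Alonso-Garcia, and our purpose is to give a simpler proof of the following result \cite[Theorems 1.1 and 5.1]{AG}.

\begin{Theorem}\label{main}
Suppose that $[(\bp_E,\Phi)]$ lies in the nilpotent cone and that $\lim_{\xi\to\infty}[(\bp_E,\xi\Phi)]$ is stable. Then for every $\hbar\in\C^*$ the connections $D_{R,\hbar}(\bp_E,\Phi)$ converge smoothly as $R\to\infty$.
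\end{Theorem}

Theorem \ref{limit} gives the explicit formula of \cite{AG} for the limit, and bounds the error by $O(R^{-2})$ in every $C^r$ norm.

The proof in \cite{AG}, modeled on \cite{DFKMMN,CW}, solves Hitchin's equation perturbatively in a gauge in which the metrics $h_R$ degenerate. The space of hermitian unknowns then moves with $R$. The limiting linearization is not self-adjoint, and it is inverted by an induction over the Hodge grading together with an index argument. Before this, the Higgs bundle is brought to a normal form by means of Morse theory, a dimension count and a recursive gauge fixing.

We need none of these steps. We let the scaling parameter be complex and put $t=\xi^{-1}$, so that the orbit becomes a smooth family of stable Higgs bundles over a disc. Its harmonic metrics $he^{f(t)}$ are smooth in $t$, also at $t=0$, for the usual reason. The difficulty is that returning to the original gauge multiplies the $j$th block diagonal $f_j$ of $f$ by a factor as large as $|t|^{-|j|}$. However, rotating $t$ multiplies $f_j$ by a character of weight $\pm j$, and a smooth function on a disc with this symmetry vanishes to order $|j|$. The symmetry thus cancels the loss. The normal form, for its part, follows from the equivariance of a local chart.

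The argument works equally well at zero. This leads to a quick proof of the second main result of \cite{AG}. A stable fixed point $p$ on $X$ has a conjugate $\bar p$ on $\bar X$ with the same flat connection. For a component $\VHS_\alpha$ of the fixed locus, let $\NC_\alpha$ be the set of points tending at infinity to a stable $p\in\VHS_\alpha$. Let $\Ll_\alpha$ be the set of points on $\bar X$ whose orbit reaches such a $\bar p$ at $\xi=0$ with vanishing derivative; this is the zero velocity Lagrangian of \cite{GOP}. As in \cite{AG}, only stable limit points are considered.

\begin{Theorem}[{\cite[Theorem 1.2]{AG}}]\label{main2}
For every $\hbar\in\C^*$ we have $\CL^X_{\hbar,\infty}(\NC_\alpha)=\CL^{\bar X}_{\hbar^{-1},0}(\Ll_\alpha)$.
\end{Theorem}

\begin{Remark}
Several ingredients are borrowed. The diagonal rescaling comes from \cite{DFKMMN,CW}, the slice from \cite{CW}, and its negative part from \cite{AG}. Smooth dependence of the harmonic metric on a stable Higgs bundle is standard. Lemma \ref{smooth} proves it and sharpens \cite[Proposition 3.12]{CW}, which says that the first variation of the metric along the slice vanishes. Constraining a harmonic metric by symmetry and uniqueness goes back to Hitchin and Simpson \cite{H,S92}. Lemma \ref{gauge}, which is needed only for Theorem \ref{main2}, adapts the recursion in \cite[Proposition 3.11]{CW}. What we have not seen elsewhere is the deduction of convergence from circle symmetry in Lemma \ref{decay}.
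\end{Remark}

Section \ref{S2} states the standard facts we use, none of which concerns conformal limits. Section \ref{S3} gives the normal form, and Section \ref{S4} proves the two theorems.

\medskip
\noindent\textit{AI statement.} This note was written by an AI system.

\section{Background}\label{S2}

Fix a smooth rank $n$ bundle $E\to X$ with trivialized determinant, and a K\"ahler form on $X$ with contraction $\Lambda$. An automorphism $g$ of $E$ acts on operators by $A\cdot g=g^{-1}\circ A\circ g$. Constant scalars act trivially, so we may use any $g$ of constant determinant as a gauge transformation. Brackets of forms are graded commutators.

\subsection{Harmonic metrics}
For a Higgs bundle $\CE=(\bp_E,\Phi)$ and a hermitian metric $h$, let $\bp_E+\p_E^h$ be the Chern connection and set
\[
F(\CE,h)=(\bp_E+\p_E^h)^2+[\Phi,\Phi^{*_h}].
\]
The metric is \emph{harmonic} if $F(\CE,h)=0$. A stable Higgs bundle has a harmonic metric, unique up to a constant factor \cite{H,S88}. The factor does not affect \eqref{family}.

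If $k$ is positive and $h$-hermitian, write $hk$ for the metric $\langle k\,\cdot,\cdot\rangle_h$. Then
\begin{equation}\label{change}
\p_E^{hk}=k^{-1}\circ\p_E^h\circ k,\qquad \Phi^{*_{hk}}=k^{-1}\Phi^{*_h}k.
\end{equation}
Directly from the definition, for a gauge transformation $g$ and $|\zeta|=1$,
\begin{equation}\label{natural}
hk\text{ is harmonic for }(\bp_E,\Phi)\ \Longrightarrow\ h(g^{*_h}kg)\text{ is harmonic for }(\bp_E,\zeta\Phi)\cdot g.
\end{equation}
In particular $D_{R,\hbar}(\CE\cdot g)=D_{R,\hbar}(\CE)\cdot g$, so convergence of \eqref{family} can be checked on any representative of $[\CE]$.

\subsection{Fixed points and weights}
From now on $p=[(\bp_0,\Phi_0)]$ is a stable fixed point of the $\C^*$-action, that is, a stable complex variation of Hodge structure ($\VHS$). We denote by $h$ its harmonic metric, by $*$ the $h$-adjoint, and by $\bp_0+\p_0$ the Chern connection. There is an $h$-orthogonal holomorphic splitting $E=E_1\oplus\dots\oplus E_\ell$ with $\Phi_0(E_i)\subset E_{i+1}\otimes K_X$ and $\Phi_0(E_\ell)=0$ \cite[Section 4]{S92}.

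Let $\End_j$ be the traceless part of $\bigoplus_i\Hom(E_i,E_{i-j})$. For an $\fsl(E)$-valued form $A$ we write $A_j$ for the component in $\End_j$, and call $j$ its \emph{grade}. Thus $\Phi_0$ has grade $-1$ and $\Phi_0^*$ has grade $1$. Let $g_\xi$ act on $E_i$ by $\xi^i$. It commutes with $\bp_0$ and $\p_0$, and
\[
g_\xi^{-1}A_jg_\xi=\xi^jA_j,\qquad g_\xi^*=g_{\bar\xi}.
\]

Write $u\in V:=\Omega^1(\fsl(E))$ as $u=\beta+\varphi$, with $\beta$ of type $(0,1)$ and $\varphi$ of type $(1,0)$, and put
\[
\CE_u=(\bp_u,\Phi_u)=(\bp_0+\beta,\Phi_0+\varphi),\qquad \p_u=\p_0-\beta^*.
\]
Then $\bp_u+\p_u$ is the Chern connection for $h$. The linear action $\xi\cdot u=g_\xi^{-1}(\beta+\xi\varphi)g_\xi$ of $\C^*$ on $V$ satisfies
\begin{equation}\label{equiv}
(\bp_u,\xi\Phi_u)\cdot g_\xi=\CE_{\xi\cdot u}.
\end{equation}
Its space of \emph{weight} $j$ is $V_j=\Omega^{0,1}(\End_j)\oplus\Omega^{1,0}(\End_{j-1})$. Symbols such as $V_{<0}$ denote sums of weight spaces.

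\subsection{The Laplacian}
Put $D''=\bp_0+\Phi_0$ and $D'=\p_0+\Phi_0^*$. These operators square to zero and anticommute, so $D=D'+D''$ is flat. They act on the graded pieces as follows:
\begin{equation}\label{grades}
\Omega^0(\End_j)\xrightarrow{D''}V_j\xrightarrow{D''}\Omega^2(\End_{j-1}),\qquad
\Omega^0(\End_{j-1})\xrightarrow{D'}V_j\xrightarrow{D'}\Omega^2(\End_j).
\end{equation}
By the K\"ahler identities \cite[Section 1]{S92}, on sections of $\fsl(E)$ we have
\[
\Delta:=i\Lambda D''D'=-i\Lambda D'D''=(D'')^*D''.
\]
A stable Higgs bundle has only scalar endomorphisms, so the self-adjoint elliptic operator $\Delta$ has no kernel. Hence it is invertible, both on smooth sections and as a map $C^{r+2,1/2}\to C^{r,1/2}$ of H\"older spaces. It preserves grades.

\section{The unstable manifold in the slice}\label{S3}

The \emph{Hodge slice} at $p$ is
\[
S=\{u\in V:\ D''u+u\wedge u=0,\ \ D'u=0\}.
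\]
The first equation says that $\CE_u$ is a Higgs bundle. By \eqref{equiv} and \eqref{grades}, $S$ is $\C^*$-invariant. We use only the usual local Kuranishi chart (see \cite[Proposition 3.4]{CW}): \emph{there is an open neighborhood $U$ of $0$ in $S$ on which $\CE_u$ is stable and $u\mapsto[\CE_u]$ is a homeomorphism onto a neighborhood of $p$ in $\MH$.}

Let $W^\infty(p)$ and $W^0(p)$ be the sets of $x\in\MH$ with $\xi\cdot x\to p$ as $\xi\to\infty$ and as $\xi\to0$, respectively. The following description is found in \cite[Corollary 4.4]{AG} and \cite[Corollary 4.3]{CW}.

\begin{Proposition}\label{normal}
If $u$ belongs to $S\cap V_{<0}$ or to $S\cap V_{>0}$, then $\CE_u$ is stable. Moreover,
\[
W^\infty(p)=\{[\CE_u]:u\in S\cap V_{<0}\},\qquad W^0(p)=\{[\CE_u]:u\in S\cap V_{>0}\}.
\]
\end{Proposition}

\begin{proof}
If $u\in S\cap V_{<0}$, then $\xi\cdot u\to0$ as $\xi\to\infty$. So $\CE_u$ is stable and $[\CE_u]\in W^\infty(p)$, by \eqref{equiv}.

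Conversely, let $x\in W^\infty(p)$. For large $R$ there is a unique $v_R\in U$ with $[\CE_{v_R}]=R\cdot x$, and $v_R\to0$. For real $s$ near $1$, the point $s\cdot v_R$ lies in $U$ and represents $sR\cdot x$, so it equals $v_{sR}$. Therefore $u=R^{-1}\cdot v_R\in S$ is locally constant in $R$, hence constant. It represents $x$, and $R\cdot u\to0$ forces $u\in V_{<0}$. For $W^0(p)$, let $R\to0$ instead.
\end{proof}

\section{Conformal limits}\label{S4}

\subsection{Existence}
By Proposition \ref{normal}, Theorem \ref{main} follows from the first half of the next statement. The second half recovers the existence theorem of \cite{CW}.

\begin{Theorem}\label{limit}
Let $u\in S\cap V_{<0}$ and $\hbar\in\C^*$. Then, in every $C^r$ norm,
\[
D_{R,\hbar}(\CE_u)=\bp_u+\p_0+\hbar^{-1}\Phi_u+\hbar\Phi_0^*+O(R^{-2})\qquad\text{as }R\to\infty.
\]
For $u\in S\cap V_{>0}$ the same formula holds as $R\to0$, with error $O(R^2)$.
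\end{Theorem}

We treat both cases together. Let $\epsilon=-1$ in the first and $\epsilon=1$ in the second, and set
\[
u(t)=t^\epsilon\cdot u=\beta(t)+\varphi(t).
\]
This is a polynomial in $t\in\C$ with values in $S$ and with $u(0)=0$. Each $\CE_{u(t)}$ is stable, so it has a harmonic metric $he^{f(t)}$ for a unique traceless $h$-hermitian $f(t)$. We need two lemmas about $f$. Fix $r\ge0$, and let $B^r$ be the real Banach space of traceless $h$-hermitian endomorphisms of class $C^{r,1/2}$.

\begin{Lemma}\label{smooth}
On a disc around $t=0$ we have $f(t)=|t|^2a(t)$, where $a$ is a smooth map to $B^{r+2}$.
\end{Lemma}

\begin{proof}
Consider the smooth map
\[
N:\C\times B^{r+2}\to B^r,\qquad N(t,s)=e^{s/2}\,i\Lambda F(\CE_{u(t)},he^s)\,e^{-s/2}.
\]
Its values are $h$-hermitian because $e^{s/2}$ is an isometry from $he^s$ to $h$. We have $N(0,0)=0$, and \eqref{change} gives
\[
\p_sN(0,0)\dot s=i\Lambda\bigl(\bp_0\p_0\dot s+[\Phi_0,[\Phi_0^*,\dot s]]\bigr)=\Delta\dot s.
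\]
So the invertible complex linear operator $\Delta$ preserves hermitian sections, and restricts to an isomorphism $B^{r+2}\to B^r$. The implicit function theorem gives a solution of $N(t,s)=0$ depending smoothly on small $t$. By elliptic regularity and uniqueness of harmonic metrics, this solution is $f(t)$.

Expanding the curvature and using $F(\CE_0,h)=0$, we find
\[
F(\CE_{u(t)},h)=D'u(t)-(D'u(t))^*+[\varphi(t),\varphi(t)^*]-[\beta(t),\beta(t)^*].
\]
Now $D'u(t)=0$, and $u(t)$ is divisible by $t$. Hence $N(t,0)=|t|^2Q(t)$ with $Q$ polynomial in $t$ and $\bar t$. Consequently
\[
0=N(t,f(t))=|t|^2Q(t)+L(t)f(t),\qquad L(t)=\int_0^1\p_sN(t,\tau f(t))\,d\tau.
\]
The operator $L(t)$ is smooth in $t$ and $L(0)=\Delta$. So near $0$ we may take $a=-L^{-1}Q$.
\end{proof}

\begin{Lemma}\label{decay}
For every $j$ we have $f_j(t)=O(|t|^{|j|+2})$ in $C^{r+2,1/2}$ as $t\to0$.
\end{Lemma}

\begin{proof}
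Let $|\zeta|=1$. By \eqref{equiv}, $\CE_{u(\zeta t)}$ is obtained from $\CE_{u(t)}$ by multiplying the Higgs field by $\zeta^\epsilon$ and applying the unitary transformation $g=g_{\zeta^\epsilon}$. By \eqref{natural} and uniqueness, $f(\zeta t)=g^{-1}f(t)g$. Therefore
\[
a_j(\zeta t)=\zeta^{\epsilon j}a_j(t).
\]
A monomial $t^b\bar t^{\,c}$ can thus occur in the Taylor expansion of $a_j$ only if $b-c=\epsilon j$, and then $b+c\ge|j|$. By Taylor's theorem, $a_j(t)=O(|t|^{|j|})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Take $t=R^\epsilon$, so that $u(t)=R\cdot u$ and $t\to0$. By Lemma \ref{decay},
\[
\chi:=g_Rf(t)g_R^{-1}=\sum_jR^{-j}f_j(t)=O(t^2)\quad\text{in }C^{r+2,1/2}.
\]
By \eqref{equiv} we have $(\bp_u,R\Phi_u)=\CE_{u(t)}\cdot g_R^{-1}$. So by \eqref{natural} its harmonic metric is
\[
h_R=h\bigl(g_R^{-1}e^{f(t)}g_R^{-1}\bigr)=h\bigl(g_R^{-2}e^{\chi}\bigr).
\]
Taking adjoints in \eqref{equiv} with $\xi=R^2$ gives $g_R^2\circ\p_u\circ g_R^{-2}=\p_{u(t^2)}$ and $R^2g_R^2\Phi_u^*g_R^{-2}=\Phi_{u(t^2)}^*$. Substituting into \eqref{change}, we obtain the exact formula
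\[
D_{R,\hbar}(\CE_u)=\bp_u+\hbar^{-1}\Phi_u+e^{-\chi}\circ\bigl(\p_{u(t^2)}+\hbar\Phi_{u(t^2)}^*\bigr)\circ e^{\chi}.
\]
Both $\chi$ and $u(t^2)$ are $O(t^2)$, so the last term is $\p_0+\hbar\Phi_0^*+O(t^2)$ in $C^r$. Since $r$ was arbitrary, this proves Theorem \ref{limit}, and with it Theorem \ref{main}.
\end{proof}

\subsection{Comparison with the conjugate surface}
The pair $(\p_0,\Phi_0^*)$ is a Higgs bundle on $\bar X$ with the same harmonic metric $h$ and the same irreducible flat connection $D$. It defines a stable fixed point $\bar p$, with summands $E_\ell,\dots,E_1$. Passing from $p$ to $\bar p$ exchanges $D'$ with $D''$, exchanges the two types of $1$-forms, and changes the sign of the grades. Let
\[
\Ff=\{v\in V:\ Dv+v\wedge v=0\}
\]
be the set of $v$ for which $D+v$ is flat. Marking the objects attached to $\bar p$ with a bar, we have
\begin{equation}\label{dictionary}
S=\Ff\cap\ker D',\qquad \bar S=\Ff\cap\ker D'',\qquad \bar V_j=V_{1-j}.
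\end{equation}

\begin{Remark}
The upward limit in Theorem \ref{limit} is irreducible, so it is a point of $\MdR$. Indeed, on $\bar X$ the subbundles $E_i\oplus\dots\oplus E_\ell$ form a holomorphic, Griffiths transverse filtration for it, with associated graded $(\p_0,\Phi_0^*)$; compare \cite{S10}. A proper nonzero flat subbundle would induce a $\Phi_0^*$-invariant subsheaf of the same rank and of degree zero, contrary to stability.
\end{Remark}

For $j\ge1$, the filtrations considered in \cite{AG} are
\[
W^{\infty,-j}(p)=\{[\CE_u]:u\in S\cap V_{\le-j}\},\qquad W^{0,j}(p)=\{[\CE_u]:u\in S\cap V_{\ge j+1}\}.
\]
We prove \cite[Theorem 5.8]{AG} one fixed point at a time.

\begin{Theorem}\label{filtered}
For all $j\ge1$ and $\hbar\in\C^*$,
\[
\CL^X_{\hbar,\infty}\bigl(W^{\infty,-j}(p)\bigr)=\{[D+v]:v\in\Ff\cap V_{\le-j}\}=\CL^{\bar X}_{\hbar^{-1},0}\bigl(W^{0,j}(\bar p)\bigr).
\]
\end{Theorem}

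The two outer sets correspond to two gauge conditions on the middle one.

\begin{Lemma}\label{gauge}
Let $\delta$ be $D'$ or $D''$, and let $v\in\Ff\cap V_{\le-j}$ with $j\ge1$. Then $D+v$ is gauge equivalent to $D+v'$ for some $v'\in\Ff\cap V_{\le-j}$ with $\delta v'=0$.
\end{Lemma}

\begin{proof}
The forms $D''v$ and $v\wedge v$ have grades at most $-j-1$, and hence so does $D'v=-D''v-v\wedge v$. Suppose that $\delta v\ne0$, and let $m\le-j-1$ be its highest grade. Since $i\Lambda\delta D=\pm\Delta$, there is $s\in\Omega^0(\End_m)$ with $\delta Ds=-(\delta v)_m$. For the unipotent gauge transformation $g=1+s$,
\[
(D+v)\cdot g=D+v+Ds+w,\qquad w=g^{-1}\bigl([v,s]-s\,Ds\bigr).
\]
By \eqref{grades}, $Ds\in V_m\oplus V_{m+1}\subset V_{\le-j}$. Also $[v,s]\in V_{\le m-1}$ and $s\,Ds\in V_{\le2m+1}$, so $w\in V_{\le m-1}$ because $m\le-2$. Thus $v+Ds+w$ lies in $\Ff\cap V_{\le-j}$, and its image under $\delta$ has grades at most $m-1$. There are finitely many grades, so repeating this step proves the lemma.
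\end{proof}

\begin{proof}[Proof of Theorem \ref{filtered}]
By \eqref{equiv}, the limit in Theorem \ref{limit} satisfies
\[
(\bp_u+\p_0+\hbar^{-1}\Phi_u+\hbar\Phi_0^*)\cdot g_{\hbar^{-1}}=D+(\hbar^{-1}\cdot u).
\]
As $S\cap V_{\le-j}$ is $\C^*$-invariant, the set on the left of the statement is $\{[D+v]:v\in S\cap V_{\le-j}\}$. Apply the second half of Theorem \ref{limit} in the same way on $\bar X$, where $\bar V_{\ge j+1}=V_{\le-j}$. It shows that the set on the right is $\{[D+v]:v\in\bar S\cap V_{\le-j}\}$. By \eqref{dictionary} and Lemma \ref{gauge}, both equal the set in the middle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{normal}, $W^{\infty,-1}(p)=W^\infty(p)$. The Kuranishi charts are the holomorphic charts of the stable locus. In the chart at $\bar p$, the orbit of a point of $W^0(\bar p)$ is $\xi\mapsto\xi\cdot v$ with $v\in\bar S\cap\bar V_{>0}$, and its velocity at $0$ is the component of $v$ in $\bar V_1$. So, as observed in \cite{GOP}, the zero velocity points of $W^0(\bar p)$ form $W^{0,1}(\bar p)$. Now put $j=1$ in Theorem \ref{filtered} and take the union over the stable $p\in\VHS_\alpha$.
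\end{proof}

\begin{Example}
Let $p$ be the fixed point of a Hitchin section. Then $W^0(\bar p)$ is a Hitchin section on $\bar X$. Its weights are $2,\dots,n$, so all its points have zero velocity, and its conformal limits are opers by \cite{DFKMMN}. By Theorem \ref{filtered}, these opers on $\bar X$ are exactly the upward conformal limits of the points of $W^\infty(p)$; compare \cite[Corollary 1.4]{AG}.
\end{Example}

\end{document}
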